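\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\vac}{|0\rangle}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BU}{\mathbb U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{the ideals and the antipode of a chiral lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Shapovalov determinant of the quantized Khesin-Zakharevich group, find all of its ideals at irrational level, and show that the group inversion has exactly one quantization.
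\end{abstract}

\section{introduction and statement of results}

\subsection{ }
The pseudo-differential symbols
\[
\BU=\partial^\nu+U_1\partial^{\nu-1}+U_2\partial^{\nu-2}+\cdots
\]
of all complex orders $\nu$ form a group under composition. Khesin and Zakharevich \cite{KhZ} showed that with the Gelfand-Dickey bracket it is a Poisson-Lie group.

When $\nu=n$ is a positive integer, the bracket on differential operators has a well known quantization \cite{Luk}. Take $n$ Heisenberg fields with $I_i(z)I_j(w)\sim\delta_{ij}\hbar/(z-w)^2$, and let $\cW_n$ be the vertex algebra generated by the coefficients of $(\partial+I_1)\cdots(\partial+I_n)$. Linshaw and Malikov quantized the whole group by interpolating in $n$.

\begin{thm}[\cite{LM}, Theorem 1.3.1 and sect.~2.1]
\label{lm}
There is a graded vertex $\BC[\nu,\hbar]$-algebra $\cL$, freely generated by elements $U_j$ of weight $j\geq1$, with the following properties.

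(i) Each structure constant of $\cL$, evaluated at $\nu=n\gg0$, is the corresponding structure constant of $\cW_n$.

(ii) $\cL$ is a vertex bialgebra over $\BC[\hbar]$ with comultiplication $\Delta\BU=(\BU\otimes1)(1\otimes\BU)$ and counit $\eta(\BU)=1$. It quantizes the Khesin-Zakharevich group.

(iii) $\cL/(\nu-n)$ surjects onto $\cW_n$ for $n\geq3$.
\end{thm}

This leaves two questions. Which other quotients does $\cL$ have? And does it have an antipode, as the quantization of a group should? The second question is raised and left open in \cite{LM}, sect.~1.5.

\subsection{ }
\label{notation}
Both answers are best stated in terms of a root $\kappa$ of the equation $\hbar=\kappa(\kappa-1)$. Put
\[
h_1=\kappa-1,\qquad h_2=-\kappa,\qquad h_3=1 .
\]
A {\em box} is a point $b\in\BZ^3_{\geq0}$, and its {\em content} is $x_b=b_1h_1+b_2h_2+b_3h_3$. Since $h_1+h_2+h_3=0$, the contents fill the group $\BZ+\BZ\kappa$. A {\em plane partition} is a finite set of boxes that is closed downward for the coordinatewise order.

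For $a$ of weight $d$ write $a(z)=\sum_m a_mz^{-m-d}$. Set $J=U_1$, and let $Ja$ stand for $J_{-1}a$. The weight $N$ component $\cL_N$ has a basis of ordered monomials
\begin{equation}
\label{pbw}
A=U_{j_1,-m_1}\cdots U_{j_r,-m_r}\vac,\qquad m_i\geq j_i,\quad \sum m_i=N .
\end{equation}
By MacMahon's formula their number is $pp(N)$, the number of plane partitions of $N$. Let $r_N$ be the total number of factors in all of these monomials. The element $T/\hbar$, where
\[
T=\tfrac12J^2-U_2+\tfrac{\nu-1}{2}\partial J,
\]
is a conformal vector. It gives $\cL$ an invariant bilinear form with $(\vac,\vac)=1$, see sect.~\ref{prelim}. Denote by $\det_N$ the determinant of this form in the basis (\ref{pbw}).

Finally, for $h\in\{h_1,h_2,h_3\}$ let $\cH^h$ be the Heisenberg algebra with $I(z)I(w)\sim(\hbar/h)/(z-w)^2$; note that $\hbar/h\in\BC[\kappa]$. Its elements are differential polynomials in $I$, and we put
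\[
(\partial+I)^h=\sum_{j\geq0}\binom hj\big((\partial+I)^j1\big)\,\partial^{h-j}.
\]

\subsection{ }
Here is our result.

\begin{thm}
\label{main}
(i) There are constants $C_N\in\BC^\times$ such that
\[
{\det}_N=C_N\,\hbar^{r_N}\prod_{|\pi|=N}\ \prod_{b\in\pi}(\nu-x_b),
\]
where $\pi$ runs over plane partitions. The specialization of $\cL$ at $(\nu,\hbar)\in\BC^2$ is simple if and only if $\hbar\neq0$ and $\nu\notin\BZ+\BZ\kappa$.

(ii) Let $\bn=(n_1,n_2,n_3)$ be a box, and let $\nu_1,\dots,\nu_c$ list $n_1$ copies of $h_1$, $n_2$ copies of $h_2$ and $n_3$ copies of $h_3$ in any order. The assignment
\[
\BU\mapsto(\partial+I_1)^{\nu_1}\cdots(\partial+I_c)^{\nu_c}
\]
defines a morphism $\cL[\kappa]/(\nu-x_\bn)\to\cH^{\nu_1}\otimes\cdots\otimes\cH^{\nu_c}$ over $\BC[\kappa]$.

Now specialize $\kappa$ to a number in $\BC\setminus\BQ$. The kernel $\cI_\bn$ of this morphism depends only on $\bn$ and is generated by one element of weight $(n_1+1)(n_2+1)(n_3+1)$. The character of the image counts the plane partitions that do not contain $\bn$. For each $\nu_0\in\BC$, the ideals $\cI_\bn$ with $x_\bn=\nu_0$ form a chain, and they are all the nonzero proper ideals of the specialization at $\nu=\nu_0$.

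(iii) The vertex algebra $\cL[\kappa^{\pm1}]$ has a graded automorphism $S$ such that
\[
S(\kappa)=\kappa^{-1},\quad S(\nu)=-\nu/\kappa,\quad S^2=1,\quad \Delta S=(S\otimes S)\Delta^{op},\quad \eta S=S\eta .
\]
Modulo $\kappa-1$ it is the inversion $\BU\mapsto\BU^{-1}$.

(iv) Extend scalars to $R=\BC[\nu][[\hbar]]$, taking $\kappa=1+\hbar+\cdots$. Then $S$ is the only graded $\BC$-linear vertex algebra endomorphism that preserves the ideal $(\hbar)$ and reduces modulo $\hbar$ to the inversion.
\end{thm}

\begin{rem}
The first two determinants are $C_1\hbar\nu$ and $C_2\hbar^4\nu^3(\nu-1)(\nu^2+\nu-\hbar)$. The surjections of Theorem~\ref{lm}(iii) correspond to $\bn=(0,0,n)$. Part (ii) says that at irrational level every nontrivial quotient of $\cL$ comes from a Miura transform.
\end{rem}

\begin{rem}
We call $S$ the {\em antipode}. One has $S(\hbar)=-\hbar/\kappa^3=-\hbar+3\hbar^2+\cdots$, so its classical limit reverses the bracket, as the inversion must. By (iv), no quantization of the inversion fixes $\hbar$ or sends it to $-\hbar$. The convolution identity $m(S\otimes1)\Delta=\eta$ holds at $\hbar=0$. We assert no version of it for $\hbar\neq0$, where there is no multiplication morphism $m$.
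\end{rem}

\subsection{ }
The curves $\nu=x_\bn$ and the weight $\prod(n_i+1)$ were predicted in the physics literature from the action of the affine Yangian on plane partitions; see Proch\'azka \cite{Pro}. Proch\'azka and Rap\v c\'ak conjectured that the corresponding quotients are the corner algebras of \cite{GR1}, and proposed the fractional Miura operators as their free field realization \cite{PR1,PR2}. Plane partition modules go back to \cite{FJMM}, and the characters in (ii) are studied in \cite{BFM}.

On the vertex algebra side, Linshaw \cite{L} constructed the universal algebra $\cW(c,\lambda)$, whose tensor product with a Heisenberg algebra is generically isomorphic to $\cL$, and proved that it is generically simple. Creutzig and Linshaw \cite{CL} realized the simple quotients along the curves above as cosets of hook-type $W$-algebras. Gaiotto, Rap\v c\'ak and Zhou \cite{GRZ} extended Theorem~\ref{lm} to matrix symbols. We know of no earlier proof that there are no other curves, of the determinant formula, or of the description of the ideals and kernels in (ii). The simplicity criterion extends the classical one for the linear algebra $\cW_{1+\infty}$, see \cite{FKRW}.

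Generically, $S$ is one of the known triality symmetries \cite{GG} composed with formal conjugation of symbols. The compatibility of triality with $\Delta$ is stated in \cite{GR2}; see also the duality in \cite{GRZ}. What is new in (iii) and (iv) is that this symmetry is regular at $\hbar=0$, that it quantizes the inversion, and that nothing else does.

We do not classify the ideals for rational $\kappa$, and we do not compare our quotients with the coset definition of the corner algebras.

\subsection{ }
The relations of Lemma~\ref{relations} below are among those of the affine Yangian, whose action on free fields is known \cite{SV,MO,Ts}. We derive them directly, from a Gauss decomposition of the Miura operator. The idea that this operator is an intertwiner is taken from \cite{GR2,GRZ}, and similar triangular factorizations occur in \cite{NS,GTLW}. Apart from Theorem~\ref{lm}(i),(ii), the proof uses only Li's theorem on invariant forms and classical facts about partitions.

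\section{proof of theorem~\ref{main}}

\subsection{ }
\label{prelim}
By Theorem~\ref{lm}(i), an identity in $\cL$ may be checked in $\cW_n$ for all large $n$. There $J=\sum I_i$ and $T=\sum(\frac12I_i^2+\rho_i\partial I_i)$ with $\rho_i=(n+1-2i)/2$, so $T/\hbar$ is conformal. Let $L_m$ be its modes, and put $\xi_\lambda=z^2\partial+2\lambda z$. Then
\[
[J_m,\partial+I_i]=\hbar[\partial+I_i,z^m],\qquad
[L_1,\partial+I_i]=\xi_{\rho_i+1}(\partial+I_i)-(\partial+I_i)\xi_{\rho_i}.
\]
Both identities telescope over the product of the $n$ factors. Applying the results to $\vac$ and setting $z=0$, we get, with $U_0=\vac$ and $m\geq1$,
\begin{align}
J_mU_j&=\hbar(\nu-j+1)(\nu-j+2)\cdots(\nu-j+m)\,U_{j-m},\label{wardJ}\\
L_1U_j&=(j-1)(\nu-j+1)\,U_{j-1}.\label{wardL}
\end{align}

Li's theorem \cite{Li} says the following. Let $V=\bigoplus_{N\geq0}V_N$ be a vertex operator algebra with $V_0$ spanned by $\vac$ and $L_1V_1=0$. Then there is a unique bilinear form on $V$ with $(\vac,\vac)=1$ for which the adjoint of $a_m$, $a\in V_d$, is
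\begin{equation}
\label{adjoint}
a_m^\dagger=(-1)^d\sum_{k\geq0}\frac1{k!}(L_1^ka)_{-m}.
\end{equation}
The form is symmetric, and its radical is the unique maximal proper ideal. This applies to $\cL$ whenever $\hbar\neq0$. By (\ref{wardL}), the form takes values in $\BC[\nu,\hbar]$.

\subsection{ }
We first find the leading term of the determinant.

\begin{lem}
\label{leading}
$\det_N=C_N\hbar^{r_N}\nu^{N\,pp(N)}+(\text{lower powers of }\nu)$, with $C_N\in\BC^\times$.
\end{lem}

{\em Proof.} For a monomial (\ref{pbw}) put $r(A)=r$ and $j(A)=\sum j_i$. Fix $\hbar\neq0$ and let $\nu=n\to\infty$.

In $\cW_n$, the coefficient of $\partial^{k_1}I_{i_1}\cdots\partial^{k_a}I_{i_a}$, $i_1<\dots<i_a$, in $U_j$ is a polynomial of degree $j-a$ in the indices $i_\bullet$. Hence it is $O(n^{j-a})$. By (\ref{wardL}), the same bound holds for the coefficients of $L_1^kU_j$. None of these elements has a constant term.

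Compute $(A,B)$ by (\ref{adjoint}) and Wick's theorem. The terms with $p$ contractions involve $2p$ Heisenberg fields and a sum over $p$ indices, so they contribute $O(n^{j(A)+j(B)-p})$. We always have $2p\geq r(A)+r(B)$, with equality only when each generator is replaced by its linear part. Divide each $A$ by $\hbar^{r(A)/2}n^{j(A)-r(A)/2}$. The Gram matrix then has a limit, namely the form induced on a symmetric algebra by the limiting forms on the spaces spanned by $U_{j,-m}\vac$, $1\leq j\leq m$.

The linear part of $U_j$ is $\sum_i\binom{i-1}{j-1}\partial^{j-1}I_i$. The $m$-th mode of $\partial^{j-1}I$ is a nonzero multiple of $I_m$, and its $(-m)$-th mode is a nonzero multiple of $I_{-m}$ when $j\leq m$. So for each $m$ the limiting form has the matrix $\int_0^1p_j(x)x^{k-1}dx$, $1\leq j,k\leq m$, up to nonzero factors in the columns. Here $p_j$ is a polynomial of degree exactly $j-1$, independent of $\hbar$. This matrix is nondegenerate.

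It follows that the leading term of $\det_N$ is $C_N\hbar^{r_N}\nu^{d_N}$, where $d_N=\sum_A(2j(A)-r(A))$. Let $M(q)=\prod(1-q^m)^{-m}$. Since $\sum_{j\leq m}(2j-1)=m^2$,
\[
\sum_N d_Nq^N=M(q)\sum_m\frac{m^2q^m}{1-q^m}=qM'(q).
\]
Thus $d_N=N\,pp(N)$. \qed

\subsection{ }
\label{sect-rel}
From now on $K$ denotes either $\BC(\kappa)$, or $\BC$ with $\kappa\in\BC\setminus\BQ$. In both cases two boxes have the same content exactly when they differ by a multiple of $(1,1,1)$. Put $\cL_K=K\otimes_{\BC[\hbar]}\cL$ and
\[
W=U_3-JU_2+\tfrac13J^3,\qquad
D=\frac1{2\hbar}\Big(W_0-U_{2,0}-\sum_{m>0}mJ_{-m}J_m\Big)+\frac12L_0 .
\]
Define operators on $\cL_K$ by $e_k=(\ad D)^kJ_{-1}$ and $f_k=(-\ad D)^kJ_1$, $k\geq0$. Let
\begin{gather*}
e(u)=\sum e_ku^{-k-1},\qquad f(u)=\sum f_ku^{-k-1},\\
\psi(u)=1+\sum\psi_ku^{-k-1}=1+\hbar^{-1}[e_0,f(u)],\qquad
\varphi(v)=\prod_{i=1}^3\frac{v+h_i}{v-h_i}.
\end{gather*}
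Rational functions of $u$ are expanded at $u=\infty$.

\begin{lem}
\label{relations}
On $\cL_K$ one has
\[
[e_i,f_j]=\hbar\psi_{i+j},\qquad
\psi(u)e_k=\big(\varphi(u-\ad D)e_k\big)\psi(u),\qquad
\psi(u)\vac=\frac{u-\nu}{u}\vac .
\]
\end{lem}

It suffices to prove this with $\nu=n$ on the Fock space $F=\bigoplus F_q$ of $I_1,\dots,I_n$, where $[I_{i,m},I_{j,-m}]=\hbar m\delta_{ij}$ and $I_{i,0}=0$. This takes three steps.

\subsubsection{ }
Expanding the Miura product gives
\[
W=\tfrac13\sum_iI_i^3-\sum_{i<j}I_i\partial I_j-\sum_i(i-1)I_i\partial I_i+\sum_i\tbinom{i-1}2\partial^2I_i .
\]
Therefore $D=\sum_iD_i+\sum_{i<j}\Omega_{ij}$, where, with $a_i=i-\frac12$,
\begin{gather*}
\hbar D_i=\frac16\sum_{k+l+m=0}:\!I_{i,k}I_{i,l}I_{i,m}\!:+\sum_{m>0}\Big(a_i-\frac m2\Big)I_{i,-m}I_{i,m},\\
\hbar\,\Omega_{ij}=-\sum_{m>0}mI_{i,m}I_{j,-m}.
\end{gather*}
Put $\theta=z\partial_z$, and let a dot denote $\ad\theta$. Let $\phi_i^\pm=\sum_{\pm m>0}I_{i,m}z^{-m}$, $\phi_i=\phi_i^++\phi_i^-$, and $\ell_i=\theta+a_i+\phi_i$. We have
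\[
[D_i,\phi_i]=\;:\!\phi_i\dot\phi_i\!:+a_i\dot\phi_i+\tfrac12(\ddot\phi_i^+-\ddot\phi_i^-),\qquad
[\tfrac12\theta^2,\phi_i]=\dot\phi_i\theta+\tfrac12\ddot\phi_i .
\]
Adding these, we find $[D_i+\frac12\theta^2,\ell_i]=\dot\phi_i^-\ell_i+\ell_i\dot\phi_i^+$. Moreover, for $i<j$,
\[
[\ell_j,\Omega_{ij}+\dot\phi_i^+]=0,\qquad[\ell_i,\Omega_{ij}-\dot\phi_j^-]=0 .
\]
Hence the operators $B_k=D+\frac12\theta^2+\sum_{i\leq k}\dot\phi_i^+-\sum_{i>k}\dot\phi_i^-$ satisfy $\ell_kB_k=B_{k-1}\ell_k$.

The operator $B_k$ never raises the total weight in the first $k$ tensor factors and never lowers it in the remaining ones. So the matrix elements of $\ell_1\cdots\ell_kB_k\ell_{k+1}\cdots\ell_n$ are finite sums, and $\Lambda=\ell_1\cdots\ell_n$ satisfies $\Lambda B_n=B_0\Lambda$. Note also that $J_{-1}+\hbar z^{-1}$ commutes with each $\ell_i$.

\subsubsection{ }
Let $s$ be a variable, and identify $v\in F_q$ with $v\otimes z^{s+q}$. Then $\Lambda$ becomes a block matrix $\Lambda(s)$ with entries in $\operatorname{Hom}(F_q,F_p)[s]$, and $\Lambda(s)=s^n+O(s^{n-1})$. Put $D^0=D+\frac12(s+L_0)^2$. The two properties of $\Lambda$ now read
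\begin{gather}
\Lambda(s)\Big(D^0-\sum_{m>0}mJ_m\Big)=\Big(D^0-\sum_{m>0}mJ_{-m}\Big)\Lambda(s),\label{int1}\\
(J_{-1}+\hbar)\Lambda(s)=\Lambda(s-1)(J_{-1}+\hbar).\label{int2}
\end{gather}

On $\operatorname{Hom}(F_q,F_p)$ we have $\ad D^0=\ad D+(p-q)(s+\frac{p+q}2)$. This is invertible over $K((s^{-1}))$ if $p\neq q$. So there are unique $P=1+P_1+P_2+\cdots$ and $Q=1+Q_1+Q_2+\cdots$, with $P_k$ lowering and $Q_k$ raising the weight by $k$, such that
\[
\Big(D^0-\sum mJ_m\Big)P=PD^0,\qquad\Big(D^0-\sum mJ_{-m}\Big)Q=QD^0 .
\]
All $P_k$ and $Q_k$ are $O(s^{-1})$. The blocks of $H=Q^{-1}\Lambda P$ are finite sums, and by (\ref{int1}) $H$ commutes with $D^0$. Therefore $H$ is block diagonal and commutes with $D$. It is invertible, because $H=s^n+O(s^{n-1})$.

\subsubsection{ }
On $F_q$ substitute $s=\frac12-u-q$, and call the resulting operator $\mathsf H(u)$. The equations $[D^0,P_1]=J_1$ and $[D^0,Q_1]=J_{-1}$ show that, on $F_q$, $P_1(s)=f(u)$ and $Q_1(s)=-e(u-1)$. Equation (\ref{int2}) becomes
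\[
Q(s-1)^{-1}(J_{-1}+\hbar)Q(s)\,H(s)=H(s-1)\,P(s-1)^{-1}(J_{-1}+\hbar)P(s).
\]
Its components of degrees $0$ and $1$ are
\[
\mathsf H(u)=\mathsf H(u+1)\psi(u),\qquad
\big(e_0+\hbar e(u)-\hbar e(u-1)\big)\mathsf H(u)=\mathsf H(u)e_0 .
\]

By the first equation $\psi(u)$ commutes with $D$. Since $[D,[e_i,f_j]]=[e_{i+1},f_j]-[e_i,f_{j+1}]$, induction on $i$ gives $[e_i,f_j]=\hbar\psi_{i+j}$.

By the second equation, conjugation by $\mathsf H(u)$ acts on the $e_k$ as $g(u-\ad D)$, where
\[
g(v)=1+\frac\hbar v-\frac\hbar{v-1}=\frac{(v+h_1)(v+h_2)}{v(v-1)} .
\]
As $g(v)/g(v+1)=\varphi(v)$, the second relation of the lemma follows.

On $F_0$ we have $H(s)=\prod_i(s+a_i)$, that is, $\mathsf H(u)=\prod_{i=1}^n(i-u)$. This gives the third relation. \qed

\subsection{ }
\label{sect-pp}
Next we realize the same relations on plane partitions, following \cite{FJMM,Pro}. Put
\[
\chi_\pi(u)=\frac1u\prod_{b\in\pi}\varphi(u-x_b),\qquad\psi_\pi(u)=(u-\nu)\chi_\pi(u).
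\]

\begin{lem}
\label{poles}
The boxes that can be added to or removed from $\pi$ have distinct contents. These contents are the poles of $\chi_\pi$, and the poles are simple. The function $\chi_\pi$ determines $\pi$.
\end{lem}

{\em Proof.} Let $\pi^c=\BZ^3_{\geq0}\setminus\pi$, and write
\[
1-\prod_i(1-q_i)\sum_{b\in\pi}q^b=\prod_i(1-q_i)\sum_{b\in\pi^c}q^b=\sum_pm(p)q^p .
\]
The order of the pole of $\chi_\pi$ at $x$ is the sum of the $m(p)$ over the line $x_p=x$. The group ring of $\BZ^3/\BZ(1,1,1)$ is a domain. So $\chi_\pi$ determines the number of boxes of $\pi$ on each such line, and hence $\pi$.

Let $\epsilon_i$ be the standard basis of $\BZ^3$. Then $m(p)=\sum(-1)^{|Z|}$, the sum over those $Z\subset\{1,2,3\}$ for which $p-\sum_{i\in Z}\epsilon_i\in\pi^c$. This vanishes unless $p\in\pi^c$ and $p-(1,1,1)\notin\pi^c$, and each line has exactly one such $p$. For this $p$ the nonempty sets $Z$ are the vertices and edges of a graph, and $m(p)=1-\#\text{vertices}+\#\text{edges}\leq1$. Equality holds only for the empty graph and the triangle. The first case means that $p$ is addable, and the second that $p-(1,1,1)$ is removable. \qed

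\medskip
Let $\succ$ be the lexicographic order on boxes. For $b$ addable to $\pi$ put
\[
\alpha(\pi,b)=\prod_{b'\in\pi,\ b'\succ b}\varphi(x_b-x_{b'}),\qquad
\beta(\pi,b)=-\frac{\hbar\Res_{u=x_b}\psi_\pi(u)}{\alpha(\pi,b)} .
\]
Each $b'$ in the product is incomparable with $b$ in the coordinatewise order, so $x_b-x_{b'}\neq\pm h_i$. Thus $\alpha(\pi,b)\in K^\times$ and $\beta(\pi,b)\in K^\times(\nu-x_b)$.

On $\cM=\bigoplus_\pi K[\nu]\,|\pi\rangle$ define
\[
e_k|\pi\rangle=\sum_{b\text{ addable}}x_b^k\,\alpha(\pi,b)|\pi+b\rangle,\qquad
f_k|\pi\rangle=\sum_{b\text{ removable}}x_b^k\,\beta(\pi-b,b)|\pi-b\rangle .
\]
Let $D$ and $\psi(u)$ act on $|\pi\rangle$ by the scalars $\sum_{b\in\pi}x_b$ and $\psi_\pi(u)$.

The relations of Lemma~\ref{relations} hold on $\cM$, with $|\emptyset\rangle$ in place of $\vac$. The last two are evident. The diagonal part of the first is the partial fraction expansion of $\psi_\pi$; here one uses Lemma~\ref{poles} and $\varphi(0)=-1$. The off-diagonal part says that for distinct addable boxes $b,b'$
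\[
\beta(\pi,b)\,\alpha(\pi,b')=\alpha(\pi+b,b')\,\beta(\pi+b',b).
\]
By the definition of $\beta$ this is equivalent to
\[
\frac{\alpha(\pi+b',b)}{\alpha(\pi,b)}=\varphi(x_b-x_{b'})\,\frac{\alpha(\pi+b,b')}{\alpha(\pi,b')},
\]
which follows from $\varphi(v)\varphi(-v)=1$.

\subsection{ }{\em Proof of Theorem~\ref{main}(i).}
\label{proof-i}
Let $w$ be a word in the $e_k,f_k,\psi_k$, and let $\langle w\rangle\in K[\nu]$ be the vacuum component of $w$ applied to the vacuum. The relations of Lemma~\ref{relations} allow one to move all $f_k$ and $\psi_k$ to the right, and so they determine $\langle w\rangle$. Hence $\langle w\rangle$ is the same for $\cL_K$ and for $\cM$.

Addable boxes have distinct contents. So for any $b$ addable to $\pi$, some $K$-linear combination of the $e_k$ sends $|\pi\rangle$ to $|\pi+b\rangle$. Likewise, some combination of the $f_k$ sends the covector $\langle\pi|$ to $(\nu-x_b)\langle\pi+b|$. Building $\pi$ one box at a time, we obtain $K$-linear combinations $e_\pi$ of words in the $e_k$ and $f_\pi$ of words in the $f_k$ such that
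\[
e_\pi|\emptyset\rangle=|\pi\rangle,\qquad\langle\emptyset|f_\pi=p_\pi\langle\pi|,\qquad p_\pi=\prod_{b\in\pi}(\nu-x_b).
\]
Put $v_\pi=e_\pi\vac$ and $v'_\pi=f_\pi^\dagger\vac$. These lie in $\cL_K$, and
\begin{equation}
\label{diag}
(v'_\rho,v_\pi)=\langle f_\rho e_\pi\rangle=\delta_{\rho\pi}\,p_\pi .
\end{equation}

Since $\cL_N$ has rank $pp(N)$, it follows that $\det_N$ divides $\prod_{|\pi|=N}p_\pi$ in $K[\nu]$. By Lemma~\ref{leading} the two polynomials have the same degree. Taking $K=\BC(\kappa)$ and comparing leading coefficients, we obtain the determinant formula.

The simplicity criterion for $\hbar\neq0$ now follows from Li's theorem. For $\hbar=0$ the algebra is a ring of differential polynomials, which is not simple. \qed

\medskip
The equality of degrees gives more, for either choice of $K$.

\begin{lem}
\label{basis}
Both $\{v_\pi\}$ and $\{v'_\pi\}$ are $K[\nu]$-bases of $\cL_K$. The isomorphism $|\pi\rangle\mapsto v_\pi$ commutes with $e_k,f_k,\psi_k$. The vertex algebra $\cL_K$ is generated over $K[\nu]$ by $U_1,U_2,U_3$.
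\end{lem}

{\em Proof.} The product of the determinants of the two transition matrices has degree zero in $\nu$, so both are units. The second claim follows from $(v'_\rho,wv_\pi)=\langle f_\rho we_\pi\rangle$. The third holds because the subalgebra in question is stable under $J_{-1}$ and $D$. \qed

\subsection{ }{\em Proof of Theorem~\ref{main}(ii).}

\subsubsection{ }
\label{ideals}
Fix $\nu_0\in K$, and put $V=\cL_K/(\nu-\nu_0)$. Let $d(\pi)$ be the number of boxes of $\pi$ with content $\nu_0$, and let $V^t$ be the span of the $v_\pi$ with $d(\pi)\geq t$. By (\ref{diag}) and Lemma~\ref{basis}, $V^t$ is the image of
\[
\{a\in\cL_K:\ (\cL_K,a)\subset(\nu-\nu_0)^tK[\nu]\}.
\]
Since the form is invariant, $V^t$ is an ideal.

Conversely, a nonzero ideal of $V$ is stable under $e_k,f_k,\psi_k$. By Lemma~\ref{poles} the $\psi_\pi$ are distinct, so the ideal is spanned by some of the $v_\pi$. The set of these $\pi$ is closed under adding boxes, and under removing boxes of content other than $\nu_0$. Choose $\pi$ in this set with $t=d(\pi)$ minimal. Removing boxes, we reach the smallest plane partition with $d=t$. Adding boxes, we then reach every plane partition with $d\geq t$. So the ideal is $V^t$.

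The boxes of content $\nu_0$, if there are any, form a ray in the direction $(1,1,1)$. Thus the nonzero proper ideals of $V$ form a chain and are the spaces
\[
\cI'_\bn=\operatorname{span}\{v_\pi:\ \bn\in\pi\},\qquad x_\bn=\nu_0 .
\]
The ideal $\cI'_\bn$ is generated by $v_\pi$ for $\pi=\{b:b\leq\bn\}$, which has weight $\prod(n_i+1)$. It remains to construct the morphisms and to show that $\cI_\bn=\cI'_\bn$.

\subsubsection{ }
Take $K=\BC(\kappa)$ and $\nu_0=h=h_i$. The quotient $V/\cI'_{\epsilon_i}$ has a basis indexed by ordinary partitions. It contains the Heisenberg algebra $\cH^h$ generated by $I=J/h$, so it equals $\cH^h$.

Let $u_j$ be the coefficient of $\partial^{h-j}$ in $(\partial+I)^h$. Then
\[
u_j=h(h-1)\cdots(h-j+1)\,y_j,\qquad
\sum_jy_jt^j=\exp\Big(\sum_{m>0}I_{-m}t^m/m\Big)\vac .
\]
We have $J_my_j=\hbar y_{j-m}$ for $m>0$, so the $u_j$ satisfy (\ref{wardJ}). An element of $\cH^h$ of positive weight is determined by its images under the $J_m$, $m>0$. By induction on $j$, the image of $U_j$ is $u_j$.

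Thus $\BU\mapsto(\partial+I)^h$ is a morphism. It is defined over $\BC[\kappa]$, because the $u_j$ are. Composing a tensor product of such morphisms with the iterated comultiplication gives the morphism $\mu$ of the theorem. For $c=0$ it is the counit.

\subsubsection{ }
\label{indep}
Specialize $\kappa$ to any complex number for which all $\nu_a\neq0$. We claim that {\em the monomials (\ref{pbw}) in $U_1,\dots,U_c$ have linearly independent images under $\mu$.}

Filter the Fock space by polynomial degree. The top component of $\mu(U_j)$ is the coefficient $\bar u_j$ of $t^j$ in $\prod_a(1+tI_a)^{\nu_a}$. The top component of the image of a monomial is, up to a nonzero constant, the corresponding product of derivatives of the $\bar u_j$. Now $\bar u_1,\dots,\bar u_c$ are related by an invertible triangular substitution to the sums $\sum_a\nu_aI_a^k$, $1\leq k\leq c$, whose Jacobian is nonzero by Vandermonde's formula. Hence $\bar u_1,\dots,\bar u_c$ and all their derivatives are algebraically independent. This proves the claim.

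\subsubsection{ }
Now let $\kappa\in\BC\setminus\BQ$. By the Hardy-Ramanujan asymptotics, a graded space $E$ with character $\prod_m(1-q^m)^{-c}$ satisfies
\[
\log\dim E_{\leq N}=(\gamma\sqrt c+o(1))\sqrt N,
\]
where $\gamma>0$ is an absolute constant. Say that a graded space or set has {\em growth} $c$ if it obeys this estimate. Deleting finitely many factors from the product changes $\dim E_{\leq N}$ by at most a polynomial factor, and so does not change the growth.

The image of $\mu$ lies in a Fock space of growth $c$. By sect.~\ref{indep} it contains a subspace of growth $c$. So it has growth $c=n_1+n_2+n_3$.

We claim that the plane partitions not containing $\bn$ also have growth $n_1+n_2+n_3$. They are the plane partitions that lie in the union of the three slabs $\Sigma_i=\{b:b_i<n_i\}$. Those that lie in $\Sigma_i$ have MacMahon's generating function $\prod_m(1-q^m)^{-\min(m,n_i)}$. So triples $(\pi_1,\pi_2,\pi_3)$ with $\pi_i\subset\Sigma_i$ have growth $n_1+n_2+n_3$.

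For the upper bound, cut $\pi$ into $\pi\cap\Sigma_1$, $(\pi\cap\Sigma_2)\setminus\Sigma_1$ and $\pi\setminus(\Sigma_1\cup\Sigma_2)$, and translate the pieces to the origin. This is a size-preserving injection into the set of triples.

For the lower bound, send a triple of total size at most $N$ to its union, which has size at most $N$. The union determines each $\pi_i$ outside the intersections $\Sigma_i\cap\Sigma_j$. These intersections consist of finitely many rays, and on each ray $\pi_i$ is described by one integer between $0$ and $N$. So the fibers have size polynomial in $N$, and the claim follows.

The kernel of $\mu$ is nonzero, because $V$ has subspaces of arbitrarily large growth. By sect.~\ref{ideals} it is $\cI'_{\bn'}$ for some $\bn'\in\bn+\BZ(1,1,1)$. Comparing growths gives $\bn'=\bn$. \qed

\subsection{ }{\em Proof of Theorem~\ref{main}(iii).}

\subsubsection{ }
Put
\[
X=W+\tfrac{\nu-2}2\,\partial T+\tfrac14\,\partial(J^2)-\tfrac{(\nu-1)(\nu-2)}6\,\partial^2J,\qquad
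(G_0,G_1,G_2,G_3)=(\nu,J,T,X).
\]
Take $K=\BC(\kappa)$. By Lemma~\ref{basis}, the $G_j$ generate $\cL_K$ over $K$.

In the next formulas a prime means $\partial$, and the subscripts $1,2$ indicate the tensor factor. Multiplying two symbols to third order, one finds that $\nu$ and $J$ are primitive and that
\begin{align*}
\Delta T&=T_1+T_2+\tfrac12(\nu_2J_1'-\nu_1J_2'),\\
\Delta W&=W_1+W_2-J_1J_2'-\nu_1T_2'+\tfrac12\nu_1(\nu_1+\nu_2-2)J_2'',\\
\Delta X&=X_1+X_2+\tfrac12(J_1'J_2-J_1J_2')+\tfrac12(\nu_2T_1'-\nu_1T_2')
+\tfrac{\nu_2-\nu_1}{12}(\nu_2J_1''-\nu_1J_2'').
\end{align*}
In $\Delta T$ and $\Delta X$ the quadratic terms are antisymmetric under the flip of the factors, and the cubic term is symmetric. It follows that the formulas for the $\Delta G_j$ are preserved by the flip combined with the substitution
\begin{equation}
\label{subst}
G_j\mapsto-\kappa^{-j-1}G_j,\qquad j=0,1,2,3 .
\end{equation}
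Furthermore, the morphism $\BU\mapsto(\partial+I)^h$ acts by
\begin{equation}
\label{oneboson}
(\nu,J,T,X)\mapsto\big(h,\ hI,\ \tfrac h2I^2,\ \tfrac h3I^3\big).
\end{equation}

\subsubsection{ }
The assignment $\kappa\mapsto\kappa^{-1}$, $I\mapsto I/\kappa$ defines an isomorphism $\cH^{h_2}\to\cH^{h_3}$ over $\BC[\kappa^{\pm1}]$, semilinear in $\kappa$. Indeed, $\hbar/h_2=1-\kappa$ goes to $\hbar/\kappa^2$. Hence, by part (ii), for each $n\geq1$ there are two morphisms from $\cL[\kappa^{\pm1}]$ to $(\cH^{h_3})^{\otimes n}[\kappa^{-1}]$:
\[
\mu_n(\BU)=(\partial+I_1)\cdots(\partial+I_n),\qquad
\sigma_n(\BU)=(\partial+I_n/\kappa)^{-1/\kappa}\cdots(\partial+I_1/\kappa)^{-1/\kappa}.
\]
The first is linear in $\kappa$, and the second sends $\kappa$ to $\kappa^{-1}$. We have
\[
\sigma_n(G_j)=-\kappa^{-j-1}\mu_n(G_j).
\]
For $n=1$ this is (\ref{oneboson}). The general case follows by induction from the symmetry of the formulas for $\Delta G_j$.

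Write $a\in\cL_K$ as a vertex polynomial in the $G_j$ with coefficients in $K$. Let $S(a)$ be the result of applying $\kappa\mapsto\kappa^{-1}$ to the coefficients and (\ref{subst}) to the generators. Then $\mu_nS(a)=\sigma_n(a)$ for all $n$. By sect.~\ref{indep}, the kernels of the $\mu_n$ have zero intersection. So $S$ is well defined and is a graded vertex algebra endomorphism of $\cL_K$. The identities $S^2=1$, $\Delta S=(S\otimes S)\Delta^{op}$ and $\eta S=S\eta$ hold on $K$ and on the $G_j$, hence everywhere.

\subsubsection{ }
It remains to see that $S$ has no poles. Expand $S(U_j)=\sum_Ac_A(\nu)A$ in the basis (\ref{pbw}), with $c_A\in K[\nu]$. For $n\geq j$, the element
\[
\sum_Ac_A(n)\mu_n(A)=\sigma_n(U_j)
\]
has coefficients in $\BC[\kappa^{\pm1}]$. By sect.~\ref{indep}, the $\mu_n(A)$ remain linearly independent at every complex value of $\kappa$, including $\kappa=1$. Hence $c_A(n)\in\BC[\kappa^{\pm1}]$ for all $n\geq j$, and Lagrange interpolation gives $c_A\in\BC[\kappa^{\pm1},\nu]$. So $S$ preserves $\cL[\kappa^{\pm1}]$.

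At $\kappa=1$ we have $\sigma_n(\BU)=\mu_n(\BU)^{-1}$ for all $n$. Therefore $S(\BU)=\BU^{-1}$ there. \qed

\subsection{ }{\em Proof of Theorem~\ref{main}(iv).}
Let $S'$ be another such endomorphism. Then $\Theta=S'S$ is the identity modulo $\hbar$, and we must show that $\Theta=1$.

Write $\Theta J=bJ$ with $b\equiv1$ modulo $\hbar$. The relation $J_1J=\nu\hbar$ gives $\Theta\hbar\equiv\hbar$ modulo $\hbar^2$. So $\Theta$ is a continuous automorphism.

\subsubsection{ }
Let $\omega=T/\hbar$ and $Y=\Theta\omega-\omega$. Since $\Theta$ preserves weights, $Y_{(1)}=0$. Since $L_1J=0$, also $Y_{(2)}J=0$. By skew-symmetry,
\[
0=Y_{(1)}\omega=2Y-\partial L_1Y,
\]
so $Y=a\,\partial J$ for a scalar $a$. Then $0=Y_{(2)}J=-2a\nu\hbar$, and $Y=0$.

Thus $\Theta$ commutes with $L_1$, and $(\Theta v,\Theta v')=\Theta\big((v,v')\big)$. In particular, $\Theta$ preserves each ideal $(\det_N)\subset R$.

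\subsubsection{ }
By part (i), $\Theta$ permutes the prime ideals $(\nu-x)$, $x\in\BZ+\BZ\kappa$, of $R$. It preserves the residue of $x$ modulo $\hbar$. It also preserves the least $N$ for which $\nu-x$ divides $\det_N$, and this $N$ is the minimum of $\prod(b_i+1)$ over the boxes of content $x$.

A box $b$ has $x_b\equiv b_3-b_2$ modulo $\hbar$. Let $n\geq1$. Among the boxes with $b_3-b_2=n$, the product $\prod(b_i+1)$ attains its minimum only at $(0,0,n)$. Among those with $b_3-b_2=-n$, it does so only at $(0,n,0)$. Hence $\Theta$ preserves the ideals $(\nu-n)$ and $(\nu+n\kappa)$ for all $n\geq1$.

A nonzero element of $R$ lies in only finitely many of these ideals, as one sees from its lowest coefficient in $\hbar$. Now $\Theta\nu-\nu$ lies in every $(\nu-n)$, so $\Theta\nu=\nu$. Then $\Theta\kappa-\kappa$ lies in every $(\nu+n\kappa)$, so $\Theta\kappa=\kappa$.

\subsubsection{ }
We have shown that $\Theta$ is $R$-linear and orthogonal. It follows that $b^2=1$, hence $b=1$, and $\Theta$ fixes $J$ and $T$.

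In weight $3$ it therefore fixes pointwise the hyperplane spanned by the monomials in $U_1$ and $U_2$. Over the fraction field of $R$ the form is nondegenerate, so $\Theta$ acts in weight $3$ either as the identity or as a reflection. Its determinant is $1$ modulo $\hbar$, which excludes the reflection.

So $\Theta$ fixes $U_1,U_2,U_3$. By Lemma~\ref{basis} and the absence of torsion, $\Theta=1$. \qed

\end{document}
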